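# A direct proof of compact generation for the derived category of absolutely clean objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie proved that the derived category of absolutely clean objects of a locally type $FP_\infty$ Grothendieck category is compactly generated, and is equivalent to the homotopy category of AC-injective complexes. We give a short, self-contained proof. Enough AC-injective complexes are constructed as character duals, and a countable homotopy limit of these resolves any complex of absolutely clean objects. The proof uses no model categories, cotorsion pairs, purity, cardinal estimates or representability theorems for triangulated categories. An appendix gives short proofs of Gillespie's two companion theorems.

## 1. Introduction

Let $\mathcal G$ be a Grothendieck category. An object $F$ is *of type $FP_\infty$* if $\operatorname{Ext}^n(F,-)$ preserves direct limits for all $n\ge 0$. The category is *locally type $FP_\infty$* if it has a generating set of such objects. An object $A$ is *absolutely clean* if $\operatorname{Ext}^1(F,A)=0$ for all $F$ of type $FP_\infty$. These objects form a full subcategory $\mathcal{AC}$.

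We index complexes cohomologically and write $K(-)$ for homotopy categories. Let $\widetilde{\mathcal{AC}}$ be the class of exact complexes with absolutely clean cycles. The derived category of the exact category $\mathcal{AC}$ is the Verdier quotient
$$D(\mathcal{AC})=K(\mathcal{AC})/\widetilde{\mathcal{AC}}.$$
A complex $I$ of injectives is *AC-injective* if $\operatorname{Hom}_K(X,I)=0$ for all $X\in\widetilde{\mathcal{AC}}$. Such complexes form a full subcategory $K(\text{AC-Inj})$ of $K(\mathcal{AC})$, which contains the DG-injective complexes.

**Main Theorem** (Gillespie [G, Theorem 1]). *If $\mathcal G$ is locally type $FP_\infty$, then the canonical functor $K(\text{AC-Inj})\to D(\mathcal{AC})$ is a triangle equivalence, and $D(\mathcal{AC})$ is compactly generated.*

The proof shows that the injective resolutions of the objects of type $FP_\infty$ are compact generators.

### Previous proofs

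Krause [K2] proved the locally noetherian case, and Šťovíček [S2] the locally coherent case. In these cases every complex of injectives is AC-injective. That further fact is not part of the theorem and is not reproved here. See also [K4, PS] for compact generation in the coherent case.

The only proof I know in full generality is Gillespie's. It has two halves.

* For compact generation, he lifts a cotorsion pair to two complete cotorsion pairs of complexes and combines them into a model structure. He applies Hovey's theorem on finitely generated model categories, and then restricts to an exact model structure on complexes over $\mathcal{AC}$.
* For the equivalence, he shows by purity that $\mathcal{AC}$ is deconstructible and builds a second model structure. He compares the two using Šťovíček's resolution theorem for exact categories of Grothendieck type [S1, Theorem 7.11].

The real difficulty is the existence of AC-injective resolutions. Once they exist, compact generation follows from a short calculation of Krause.

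### What is new

Put $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. For each $F$ of type $FP_\infty$, we directly construct a complex of injectives $J_F$ with
$$\operatorname{Hom}_K(X,J_F)\cong \big(H^0\operatorname{Hom}(F,X)\big)^+\qquad\text{for all }X\in K(\mathcal{AC}).$$
Such duals are usually obtained from compact generation by Brown representability. We construct them first and deduce the whole theorem from them. This replaces the model structures, the deconstruction and the general resolution theorem. Sections 2–4 contain the complete proof, which assumes only basic homological algebra and Verdier quotients.

Several ingredients are classical, and are proved here for completeness. Lemma 1 is standard (compare [G, §3]). Lemma 2 is an elementary case of the Gabriel–Popescu description of $\mathcal G$. Lemma 3 uses a countable form of the small object argument. The tower in Proposition 5 is the one familiar from Brown representability for the dual [N, K1]. For complexes of injectives over a noetherian algebra, the displayed formula is an instance of the Auslander–Reiten formula of Krause and Le [KL].

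## 2. Absolutely clean objects are exact functors

In Sections 2–4, $\mathcal G$ is locally type $FP_\infty$ and $\mathcal S$ is a skeleton of its objects of type $FP_\infty$. These objects are finitely presented, so $\mathcal S$ is small. Up to isomorphism, $\mathcal S$ is closed under finite sums and, by the five lemma, under kernels of epimorphisms. Call an epimorphism between objects of $\mathcal S$ a *cover*. We have the following lifting property.

> **(L)** If $Y\to Z$ is an epimorphism and $F\in\mathcal S$, then every map $F\to Z$ lifts to $Y$ after composition with some cover $F'\to F$.

Indeed, $Y\times_ZF$ is a quotient of a coproduct of objects of $\mathcal S$. Since $F$ is finitely generated, a finite subsum already maps onto $F$.

All functors are additive. A functor from $\mathcal S$ or $\mathcal S^{\rm op}$ to abelian groups is *exact* (or *left exact*) if it is so on the short exact sequences with all terms in $\mathcal S$. For $Y\in\mathcal G$, put $yY=\operatorname{Hom}(-,Y)|_{\mathcal S}$. For a complex $X$, put
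$$H^n(F,X)=H^n\operatorname{Hom}(F,X),\qquad \mathbf H(X)=\prod_{F\in\mathcal S,\ n\in\mathbb Z}H^n(F,X).$$
The functor $\mathbf H$ on $K(\mathcal G)$ is homological and preserves products.

**Lemma 1.**

(a) *An object $A$ is absolutely clean if and only if $yA$ is exact.*

(b) *$\mathcal{AC}$ contains the injectives and is closed under extensions, direct limits, coproducts and cokernels of monomorphisms.*

(c) *A complex $X\in K(\mathcal{AC})$ lies in $\widetilde{\mathcal{AC}}$ if and only if $\mathbf H(X)=0$.*

*Proof.* (a) Necessity is clear. Suppose that $yA$ is exact. By (L), any class in $\operatorname{Ext}^1(F,A)$ vanishes on some cover $F'\to F$, with kernel $F''$ say. So the class comes from a map $F''\to A$. This map extends to $F'$, so the class is zero.

(b) Only the last assertion needs proof. If $0\to A\to B\to C\to0$ is exact and $A,B\in\mathcal{AC}$, then $0\to yA\to yB\to yC\to 0$ is exact. Hence $yC$ is an exact functor by the $3\times3$ lemma.

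(c) Necessity is clear. If $\mathbf H(X)=0$, then $X$ is exact because $\mathcal S$ generates. Moreover, $\operatorname{Hom}(F,X^n)\to\operatorname{Hom}(F,Z^{n+1}X)$ is onto and $\operatorname{Ext}^1(F,X^n)=0$. Thus $\operatorname{Ext}^1(F,Z^nX)=0$. ∎

**Lemma 2.** *Every left exact functor $N:\mathcal S^{\rm op}\to\mathrm{Ab}$ is isomorphic to $yE$ for some $E\in\mathcal G$, and $y$ is fully faithful.*

*Proof.* Since $y$ preserves coproducts, $N$ has a presentation $yQ_1\to yQ_0\to N\to0$ in which the $Q_i$ are coproducts of objects of $\mathcal S$. By Yoneda's lemma, it comes from a map $Q_1\to Q_0$. Let $E$ be the cokernel of this map. The resulting map $\eta:N\to yE$ induces bijections
$$\operatorname{Hom}(E,Y)\cong\operatorname{Hom}(N,yY)\qquad(Y\in\mathcal G).\tag{1}$$

Suppose that $n\in N(F)$ and $\eta(n)=0$. A representative $F\to Q_0$ of $n$ lands in the image of $Q_1$. By (L), $n$ vanishes on a cover of $F$, so $n=0$ by left exactness.

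Now let $e:F\to E$. By (L), there is a cover $F'\to F$, with kernel $F''$, such that $e|_{F'}=\eta(n')$ for some $n'\in N(F')$. Injectivity of $\eta$ gives $n'|_{F''}=0$. So $n'$ comes from some $n\in N(F)$, and $\eta(n)=e$. Thus $\eta$ is an isomorphism.

Finally, take $N=yX$. By (1), there is $g:E\to X$ with $yg=\eta^{-1}$. Since $\mathcal S$ generates, $g$ is an isomorphism. Now (1) says that $y$ is fully faithful. ∎

## 3. The complexes $J_F$

For modules over a ring $R$, one can take $J_F=\operatorname{Hom}_R(P,R)^+$, where $P$ is a resolution of $F$ by finitely generated projectives. In general $\mathcal G$ need not have enough projectives, so we construct substitutes for the exact functors $\operatorname{Hom}_R(P_q,-)$.

For $A\in\mathcal G$ and a covariant functor $M:\mathcal S\to\mathrm{Ab}$, write $A\otimes M$ for the usual tensor product of functors $yA\otimes_{\mathcal S}M$. It preserves colimits in $M$. Yoneda's lemma and the tensor–Hom adjunction give
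$$A\otimes\operatorname{Hom}(F,-)\cong\operatorname{Hom}(F,A),\qquad (A\otimes M)^+\cong\operatorname{Hom}(yA,M^+).\tag{2}$$

Call $M$ *AC-flat* if $-\otimes M$ is exact on short exact sequences with all terms in $\mathcal{AC}$. By (2), $\operatorname{Hom}(F,-)$ is AC-flat for every $F\in\mathcal S$.

**Lemma 3.** *For every AC-flat $M$ there is a map $u:M\to T$ such that $T$ is exact, $T$ and $\operatorname{coker}u$ are AC-flat, and $A\otimes u$ is injective for every $A\in\mathcal{AC}$.*

*Proof.* We force exactness by making cycles into boundaries. A short exact sequence $0\to F_2\to F_1\to F_0\to0$ in $\mathcal S$ gives a complex of functors $P^i=\operatorname{Hom}(F_i,-)$, where $P^{-1}=P^3=0$. Consider the induced maps
$$v^i:\ C^i=\operatorname{coker}(P^{i-1}\to P^i)\longrightarrow P^{i+1}\qquad(i=0,1,2).$$
By Yoneda's lemma, a map $C^i\to M$ is an $i$-cycle of the complex $M(F_\bullet)$. It extends along $v^i$ exactly when that cycle is a boundary.

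For $A\in\mathcal{AC}$, the complex $A\otimes P^\bullet=\operatorname{Hom}(F_\bullet,A)$ is exact. Hence $A\otimes v^0$ is injective with cokernel $\operatorname{Hom}(F_2,A)$, while $A\otimes v^1$ and $A\otimes v^2$ are isomorphisms.

Put $M_0=M$, and let $M_{k+1}$ be the pushout of
$$M_k\longleftarrow\bigoplus C^i\xrightarrow{\ \oplus v^i\ }\bigoplus P^{i+1}.$$
The sums range over all short exact sequences in $\mathcal S$, all $i$, and all maps $C^i\to M_k$. Tensoring preserves pushouts, so there are exact sequences, natural in $A\in\mathcal{AC}$,
$$0\to A\otimes M_k\to A\otimes M_{k+1}\to\bigoplus\operatorname{Hom}(F_2,A)\to0,$$
where the last sum is over the indices with $i=0$. By induction, every $M_k$ is AC-flat.

Let $u$ be the map $M\to T=\varinjlim M_k$. Direct limits are exact, so $T$ is AC-flat and $A\otimes u$ is injective. By the $3\times3$ lemma, $\operatorname{coker}u$ is AC-flat. Every cycle of $M_k(F_\bullet)$ becomes a boundary in $M_{k+1}(F_\bullet)$, so $T$ is exact. ∎

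**Proposition 4.** *For every $F\in\mathcal S$ there is an AC-injective complex $J_F$ with*
$$\operatorname{Hom}_K(X,J_F)\cong H^0(F,X)^+,\tag{3}$$
*naturally in $X\in K(\mathcal{AC})$.*

*Proof.* Apply Lemma 3 to $\operatorname{Hom}(F,-)$ and then to the successive cokernels. This gives a complex $T^0\to T^1\to\cdots$ of exact AC-flat functors such that
$$0\to\operatorname{Hom}(F,A)\to A\otimes T^0\to A\otimes T^1\to\cdots\tag{4}$$
is exact for all $A\in\mathcal{AC}$.

Each $(T^q)^+$ is exact. By Lemmas 2 and 1(a), there is a complex $J_F$ over $\mathcal{AC}$, in degrees $\le0$, with $yJ_F\cong(T^\bullet)^+$. By Lemma 2 and (2),
$$\operatorname{Hom}(A,J_F^{-q})\cong(A\otimes T^q)^+.\tag{5}$$
The right side is exact on $\mathcal{AC}$. An embedding of $J_F^{-q}$ in an injective has absolutely clean cokernel by Lemma 1(b), so it splits. Thus $J_F$ is a complex of injectives.

Let $X\in K(\mathcal{AC})$. Character duality turns sums into products, so (5) identifies the total Hom complex $\operatorname{Hom}^\bullet(X,J_F)$ with $\big(\operatorname{Tot}^\oplus(X\otimes T^\bullet)\big)^+$. The augmentation
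$$\operatorname{Hom}(F,X)\longrightarrow\operatorname{Tot}^\oplus(X\otimes T^\bullet)$$
is a quasi-isomorphism. For bounded below $X$, this follows from (4) by the usual first-quadrant argument. In general, both sides are the directed unions of their values on the brutal truncations $X^{\ge -m}$.

Dualizing and taking $H^0$ gives (3). By (3) and Lemma 1(c), $J_F$ is AC-injective. ∎

## 4. Resolutions and the proof of the Main Theorem

AC-injective complexes are closed under shifts, mapping cones and products.

**Proposition 5.** *Every $X\in K(\mathcal{AC})$ has a map $f:X\to I$ with $I$ AC-injective and $\operatorname{cone}(f)\in\widetilde{\mathcal{AC}}$.*

*Proof.* We first show that every $Y\in K(\mathcal{AC})$ has a map to an AC-injective complex $J(Y)$ that is injective on $\mathbf H$.

Given $0\ne x\in H^0(F,Y)$, choose a character $\chi$ with $\chi(x)\neq0$. Let $h:Y\to J_F$ correspond to $\chi$ under (3). By naturality, $\chi$ factors through $H^0(F,h)$, so $h$ does not kill $x$. Shifting handles the other degrees. The product of these maps over all nonzero classes is the required map $Y\to J(Y)$.

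Next we build a tower of AC-injective complexes $I_m$, with compatible maps $f_m:X\to I_m$ that are injective on $\mathbf H$. Start with $I_0=J(X)$. Given $f_m$, let $C_m$ be its cone, and let $g_m$ be the composite $I_m\to C_m\to J(C_m)$. Form a triangle
$$I_{m+1}\xrightarrow{p_m}I_m\xrightarrow{g_m}J(C_m)\to I_{m+1}[1].$$
Since $g_mf_m=0$, we can write $f_m=p_mf_{m+1}$. Then $\mathbf H(f_{m+1})$ is injective, and
$$\operatorname{im}\mathbf H(p_m)=\ker\mathbf H(g_m)=\ker\big(\mathbf H(I_m)\to\mathbf H(C_m)\big)=\operatorname{im}\mathbf H(f_m).$$
Thus the tower $\mathbf H(I_m)$ contains the constant tower $\mathbf H(X)$, and the quotient tower has zero transition maps.

Define the AC-injective complex $I$ by a triangle
$$I\to\prod_m I_m\xrightarrow{\ 1-p\ }\prod_m I_m\to I[1],$$
where $p$ is induced by the $p_m$. The map $(f_m)_m$ lifts to $f:X\to I$.

On the product of the constant tower, $1-p$ is surjective with kernel $\mathbf H(X)$. On the product of the quotient tower, it is the identity. By the snake lemma, $\mathbf H(1-p)$ is surjective with kernel $\mathbf H(X)$. So $\mathbf H(f)$ is an isomorphism, and $\operatorname{cone}(f)\in\widetilde{\mathcal{AC}}$ by Lemma 1(c). ∎

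This argument uses exactness of products only in abelian groups, never in $\mathcal G$.

**Proof of the Main Theorem.** Write $D=D(\mathcal{AC})$. An AC-injective complex $I$ is right orthogonal to $\widetilde{\mathcal{AC}}$, so
$$\operatorname{Hom}_K(X,I)\cong\operatorname{Hom}_D(X,I)\qquad(X\in K(\mathcal{AC})).\tag{6}$$
Hence $K(\text{AC-Inj})\to D$ is fully faithful. It is essentially surjective by Proposition 5.

By Lemma 1(b), $K(\mathcal{AC})$ has termwise coproducts. They remain coproducts in $D$, by (6) and essential surjectivity. By Lemma 1(c), each $H^0(F,-)$ descends to $D$. It preserves coproducts because $F$ is finitely presented.

We finish as in [K2, §2]. Let $F\to\mathbf iF$ be an injective resolution of $F\in\mathcal S$. Its cone is exact and bounded below. Any map from this cone to a complex of injectives is therefore null-homotopic, by induction from the lowest degree. So the natural map
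$$\operatorname{Hom}_D(\mathbf iF,X)\longrightarrow H^0(F,X)\tag{7}$$
is bijective for AC-injective $X$, and hence for all $X\in D$.

It follows that $\mathbf iF$ is compact. If $\operatorname{Hom}_D(\mathbf iF,X[n])=0$ for all $F$ and $n$, then $\mathbf H(X)=0$, so $X=0$ in $D$. Thus the objects $\mathbf iF$ are compact generators. ∎

## Appendix. The companion theorems

We now prove Theorems 2 and 3 of [G]. Nothing above depends on this appendix.

Write $\perp$ for $\operatorname{Ext}^1$-orthogonals, $E(X)$ for an injective envelope, and $\operatorname{Filt}\mathcal X$ for the class of transfinite extensions of objects of $\mathcal X$. We use four standard results.

* **(F1)** [ET; SS, §2]. Let $\mathcal X$ be a set of objects in a Grothendieck category. Then $(\operatorname{Filt}\mathcal X)^\perp=\mathcal X^\perp$, and every object embeds in an object of $\mathcal X^\perp$ with cokernel in $\operatorname{Filt}\mathcal X$. If $\mathcal X$ contains a generator, then $({}^\perp(\mathcal X^\perp),\mathcal X^\perp)$ is a complete cotorsion pair, small in the sense of [H].
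* **(F2)** [H, Theorem 2.2 and §6]. Let $(\mathcal W,\mathcal R)$ be a complete cotorsion pair in a Grothendieck category, with $\mathcal W$ thick and $\mathcal W\cap\mathcal R$ the class of injectives. Then there is an abelian model structure in which all objects are cofibrant and $\mathcal R$ is the class of fibrant objects. It is cofibrantly generated if the pair is small.
* **(F3)** [St, Tag 079P]. Every complex over a Grothendieck category has a quasi-isomorphism to a DG-injective complex.
* **(F4)** [K3, §§4–5]. For a thick subcategory $\mathcal N$ of a triangulated category $\mathcal T$, the sequence $\mathcal N\to\mathcal T\to\mathcal T/\mathcal N$ is a recollement if the inclusion has both adjoints. This holds if $\mathcal T$ is compactly generated and $\mathcal N$ is the right Hom-orthogonal of the shifts of a set of compact objects. In that case all three categories are compactly generated.

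As in [G], an object $U$ has *finite projective dimension* if, for each $B$, $\operatorname{Ext}^n(U,B)=0$ for $n\gg0$.

### A. Recollements

Let $S(\mathrm{Inj})$, $S(\mathcal{AC})$ and $S(\text{AC-Inj})$ be the subcategories of exact complexes in $K(\mathrm{Inj})$, $D(\mathcal{AC})$ and $K(\text{AC-Inj})$ respectively.

**Theorem A** ([G, Theorem 2]). *Let $\mathcal G$ be a Grothendieck category with a generating set $\mathcal U$ of objects of finite projective dimension.*

1. *$S(\mathrm{Inj})\to K(\mathrm{Inj})\to D(\mathcal G)$ is a recollement.*
2. *If the objects of $\mathcal U$ are of type $FP_\infty$, then $S(\mathcal{AC})\to D(\mathcal{AC})\to D(\mathcal G)$ is a recollement of compactly generated categories.*
3. *In that case it is equivalent to $S(\text{AC-Inj})\to K(\text{AC-Inj})\to D(\mathcal G)$, and $S(\mathcal{AC})$ has an injective model.*

*Proof.* Let $X$ be a complex with $\operatorname{Ext}^{>0}(U,X^n)=0$ for all $U\in\mathcal U$ and all $n$. Then
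$$X\text{ is exact}\iff\operatorname{Hom}(U,X)\text{ is exact for all }U\in\mathcal U.\tag{8}$$
The implication $\Leftarrow$ holds because $\mathcal U$ generates. For $\Rightarrow$, note that $\operatorname{Ext}^1(U,Z^nX)\cong\operatorname{Ext}^{1+k}(U,Z^{n-k}X)$. This is a summand of $\operatorname{Ext}^{1+k}(U,\bigoplus_jZ^jX)$, which vanishes for large $k$.

By (F3), the quotients of $K(\mathrm{Inj})$ and $K(\mathcal{AC})$ by their exact complexes are both equivalent to $D(\mathcal G)$.

(1) We follow the idea of [B, G]. By (F3), the inclusion of $S(\mathrm{Inj})$ has a right adjoint. For the left adjoint, let $\mathcal X$ consist of all shifts of the objects $U\in\mathcal U$ and of the complexes $U/C\xrightarrow{1}U/C$, for $C\subseteq U$. For a complex $I$ of injectives,
$$\operatorname{Ext}^1_{\operatorname{Ch}(\mathcal G)}(X,I)\cong\operatorname{Hom}_K(X,I[1]).$$
Baer's criterion and (8) therefore show that $\mathcal X^\perp$ is the class of exact complexes of injectives.

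By (F1), any complex $X$ embeds in some $Y\in S(\mathrm{Inj})$ such that $\operatorname{Hom}^\bullet(Y/X,I)$ is exact for all $I\in S(\mathrm{Inj})$. Then $\operatorname{Hom}_K(Y,I)\cong\operatorname{Hom}_K(X,I)$. This gives the left adjoint, and (F4) applies.

(2) Lemma 1(b) and dimension shifting give $\operatorname{Ext}^{>0}(U,A)=0$ for $A\in\mathcal{AC}$. By (7) and (8), $S(\mathcal{AC})$ is the right Hom-orthogonal of the shifts of the compact objects $\mathbf iU$. Apply (F4).

(3) The equivalence in the Main Theorem preserves and reflects exactness, which proves the first assertion.

For the model, let $\mathcal R$ be the class of exact AC-injective complexes. Then $\mathcal W={}^\perp\mathcal R$ consists of the $X$ with $\operatorname{Hom}^\bullet(X,R)$ exact for all $R\in\mathcal R$. So $\mathcal W$ is thick and contains the contractible complexes. Also, $\mathcal W\cap\mathcal R$ consists of the contractible complexes of injectives, which are the injective objects of $\operatorname{Ch}(\mathcal G)$.

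Given $X$, compose the map $X\to Y$ from part (1) with a resolution $Y\to I$ from Proposition 5. Then $I\in\mathcal R$. After adding an injective complex to $I$, the map $X\to I$ is monic, with cokernel in $\mathcal W$. It splits if $X\in\mathcal W^\perp$, so $\mathcal W^\perp=\mathcal R$.

Every complex is a quotient of a contractible one. Pushing out along such an embedding of the kernel gives the other approximation sequence. Thus $(\mathcal W,\mathcal R)$ is complete, and (F2) gives the model. Its homotopy category is $\mathcal R$ modulo injectives, namely $S(\text{AC-Inj})$. ∎

### B. Gorenstein AC-injectives

Let $\mathcal E$ be the class of exact complexes $I$ of injectives such that $\operatorname{Hom}(A,I)$ is exact for all $A\in\mathcal{AC}$. Their cycles form the class $\mathcal{GI}$ of *Gorenstein AC-injective* objects.

**Theorem B** ([G, Theorem 3]). *Suppose that $\mathcal G$ has a generating set $\mathcal U$ of objects of type $FP_\infty$ and finite projective dimension. Then $\mathcal G$ has a cofibrantly generated abelian model structure in which all objects are cofibrant and the fibrant objects are those of $\mathcal{GI}$.*

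Estrada and Gillespie [EG] have since generalized this theorem. Both [G] and [EG] pass through model structures on complexes. The following proof works directly in $\mathcal G$.

*Proof.* The class $\mathcal W={}^\perp\mathcal{GI}$ consists of the $X$ with $\operatorname{Hom}(X,I)$ exact for all $I\in\mathcal E$. So it is thick, is closed under coproducts and contains $\mathcal{AC}$. By (8), it contains the generator $G=\bigoplus_{U\in\mathcal U}U$.

If $I\in\mathcal E$ and $Z^0I\in\mathcal W$, then $I^{-1}\to Z^0I$ splits. It follows that $\mathcal W\cap\mathcal{GI}$ is the class of injectives. By (F1) and (F2), it remains to find a set $\mathcal X$ containing $G$ with $\mathcal X^\perp=\mathcal{GI}$.

*Step 1: a test set for $\mathcal{AC}$.* Let $\kappa$ be an infinite cardinal bounding the number of morphisms of $\mathcal S$. By Lemma 2, the $A\in\mathcal{AC}$ for which $yA$ has at most $\kappa$ elements form a set $\mathcal A_0$, up to isomorphism.

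Let $0\neq A\in\mathcal{AC}$. Starting from a nonzero element of $yA$, alternately generate a subfunctor and adjoin a preimage in $yA$ of each of its cycles, for each short exact sequence in $\mathcal S$. Countably many steps give an exact subfunctor with at most $\kappa$ elements. By Lemmas 1 and 2, $A$ thus has a nonzero subobject in $\mathcal A_0$. Transfinite iteration and Lemma 1(b) give $\mathcal{AC}=\operatorname{Filt}\mathcal A_0$. Hence $\mathcal A_0^\perp=\mathcal{AC}^\perp$.

*Step 2: the set $\mathcal X$.* Call an epimorphism $G^{(\Lambda)}\to X$ induced by a subset $\Lambda\subseteq\operatorname{Hom}(G,X)$ a *presentation* of $X$. For any epimorphism $Y\to X$, some presentation factors through $Y$: take for $\Lambda$ the maps that lift.

Let $\mathcal X$ be the closure of $\mathcal A_0\cup\{G\}$ under taking kernels of presentations and under $X\mapsto E(X)/X$. It is a set contained in $\mathcal W$, so $\mathcal{GI}\subseteq\mathcal X^\perp$. For the converse, fix $M\in\mathcal X^\perp$.

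*Step 3: resolving $M$ to the right.* Let $X\in\mathcal X$. A class in $\operatorname{Ext}^2(X,M)$ is killed by some epimorphism onto $X$, and hence by a presentation, with kernel $X'$ say. So it comes from $\operatorname{Ext}^1(X',M)=0$. Thus $\operatorname{Ext}^2(X,M)=0$, and $E(M)/M\in\mathcal X^\perp$.

*Step 4: resolving $M$ to the left.* For $X\in\mathcal X$, every map $X\to M$ extends to $E(X)$. Taking $X=G$, we get an epimorphism $A\to M$, where $A\in\mathcal{AC}$ is a coproduct of copies of $E(G)$. By (F1) and Step 1, its kernel embeds in some $L\in\mathcal{AC}^\perp$ with absolutely clean cokernel. Pushing out gives
$$0\to L\to B\to M\to0,\qquad B\in\mathcal{AC}\cap\mathcal{AC}^\perp.$$
By Lemma 1(b), $B\to E(B)$ splits, so $B$ is injective. Any map $X\to M$ with $X\in\mathcal X$ extends to $E(X)\in\mathcal{AC}$, and therefore lifts to $B$. Hence $L\in\mathcal X^\perp$.

Iterating Steps 3 and 4 exhibits $M$ as a cycle of an exact complex of injectives whose cycles all lie in $\mathcal X^\perp\subseteq\mathcal{AC}^\perp$. This complex belongs to $\mathcal E$, so $M\in\mathcal{GI}$. ∎
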